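\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\allowdisplaybreaks
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\alph*)}

\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{lem}{Lemma}[section]
\newtheorem{proposition}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bU}{\mathbb U}
\newcommand{\bK}{\mathbb K}
\newcommand{\bW}{\mathbb W}
\newcommand{\fH}{\mathfrak H}
\newcommand{\fE}{\mathfrak E_N}
\newcommand{\fd}{\mathfrak d}
\newcommand{\Fock}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\Np}{\mathcal N_\perp}
\newcommand{\cB}{\mathcal B_N}
\newcommand{\cG}{\mathcal G}
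\newcommand{\cO}{\mathcal O}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\eH}{e_{\mathrm H}}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dG}{\mathrm d\Gamma}
\newcommand{\ad}{a^\dagger}
\newcommand{\iid}{\mathrm{iid}}
\newcommand{\bn}{{\boldsymbol n}}
\newcommand{\lr}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\tv}[1]{\lVert #1\rVert_{\mathrm{TV}}}

\title{Necessary and sufficient conditions for the Edgeworth expansion of the mean-field Bose gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the fluctuations of a one-body observable $B$ in the low-energy eigenstates of $N$ trapped bosons with mean-field interactions. Bo{\ss}mann and Petrat derived an Edgeworth expansion for smooth test functions and asked whether it also holds for probabilities. For the ground state, we show that the expansion of order $a\geq1$ holds uniformly over intervals if and only if $\liminf_{t\to\infty}t^{2/a}(1-|\lr{\varphi,\e^{\ii tB}\varphi}|)>0$, where $\varphi$ is the condensate. We also characterize its validity in total variation. Both conditions are sufficient for all low-energy eigenstates, including degenerate ones. Without them, the expansion holds for test functions with $a+1$ derivatives, which is optimal. The observable may be unbounded, and no assumption on the rate of condensation is needed. The results follow from a two-sided comparison with sums of independent random variables.
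\end{abstract}

\section{Introduction}

The state of $N$ identical bosons in $\R^d$, $d\geq1$, is a unit vector $\Psi$ in the space $\fH^N_{\rm sym}$ of permutation symmetric elements of $\fH^N:=\fH^{\otimes N}$, where $\fH:=L^2(\R^d)$. For a self-adjoint operator $B$ on $\fH$, let $B_j$ be the operator acting as $B$ on the $j$-th particle. The operators $B_1,\dots,B_N$ commute, so the spectral theorem turns them into exchangeable random variables. We write $\bP_\Psi$ and $\bE_\Psi$ for the corresponding probability and expectation.

In a product state these random variables are independent, and the corrections to the central limit theorem (CLT) for $\sum_jB_j$ are given by the classical Edgeworth series. Whether this series approximates probabilities, or only expectations of smooth functions, depends on arithmetic properties of the law of $B_1$. Here we consider the same question for the low-energy eigenstates of the mean-field Hamiltonian
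\begin{equation}
H_N=\sum_{j=1}^N\big(-\Delta_j+V(x_j)\big)+\frac1{N-1}\sum_{1\leq i<j\leq N}v(x_i-x_j)
\end{equation}
on $\fH^N_{\rm sym}$. These states are correlated, and the correlations change both the limiting distribution and its corrections. Bo{\ss}mann and Petrat \cite{BP} constructed the modified series and proved its validity for smooth test functions. They left open whether there is a strong expansion, meaning an expansion of the probabilities of intervals \cite[Remark 1.2]{BP}.

We determine, at each order, exactly for which observables the ground state admits a strong expansion. We also enlarge the classes of states, observables and test functions covered by \cite{BP}, and we remove one of its assumptions on the model.

\subsection{Assumptions}

\begin{assumption}\label{ass:V}
$V:\R^d\to[0,\infty)$ is measurable and locally bounded, and $V(x)\to\infty$ as $|x|\to\infty$.
\end{assumption}

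\begin{assumption}\label{ass:v}
$v:\R^d\to\R$ is measurable, even and not identically zero. It satisfies $v^2\leq C(1-\Delta)$, and its Fourier transform is non-negative as a distribution.
\end{assumption}

These conditions include the repulsive Coulomb potential in $d=3$. They imply \cite[Lemma 2.2]{BPS} that the Hartree functional $\lr{\phi,(-\Delta+V+\frac12v*|\phi|^2)\phi}$ has a unique positive normalized minimizer $\varphi$. We call the minimum $\eH$. For a suitable $\mu_{\rm H}\in\R$, the operator
\begin{equation}
h:=-\Delta+V+v*\varphi^2-\mu_{\rm H}
\end{equation}
is non-negative, has discrete spectrum, and has kernel $\C\varphi$. We put $p:=|\varphi\rangle\langle\varphi|$ and $q:=1-p$. In \cite{BP,BPS}, it is further assumed that
\begin{equation}\label{eq:oldass}
H_N-N\eH\geq c\sum_{j=1}^Nh_j-\cO(N^{1/3}).
\end{equation}
We show in Proposition \ref{prop:apriori} that this always holds, even with an error $\cO(1)$.

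The low-lying eigenvalues of $H_N-N\eH$ then converge, with multiplicity, to those of the Bogoliubov Hamiltonian $\mathbb H_0$ from Section \ref{sec:bog} \cite{LNSS,BPS}. Fix an eigenvalue $E_0$ of $\mathbb H_0$, of arbitrary multiplicity, and let $2g_0$ be its distance from the rest of the spectrum. We consider states in
\begin{equation}
\fE:=\operatorname{ran}\mathbf 1\big(|H_N-N\eH-E_0|\leq g_0\big).
\end{equation}
For each fixed $n$ and large $N$, the $n$-th eigenstate of $H_N$ lies in such a space. The last assumption concerns the observable and depends on the order $a\in\N_0$ of the expansion.

\begin{assumption}\label{ass:B}
$B$ is self-adjoint, $\varphi$ is not an eigenvector of $B$, and
\begin{equation}\label{eq:mom1}
\norm{|B|^{(a+3)/2}\varphi}<\infty .
\end{equation}
Moreover, there are $r>a+1$ and $C>0$ such that, for large $N$,
\begin{equation}\label{eq:mom2}
N\norm{|B_1|^{r/2}q_1\Psi}^2\leq C\norm{\Psi}^2\qquad\text{for all }\Psi\in\fE .
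\end{equation}
\end{assumption}

Condition \eqref{eq:mom1} is the moment condition of the classical theory \cite{Petrov}, while \eqref{eq:mom2} concerns the particles outside the condensate. By Proposition \ref{prop:apriori}, both hold for every bounded $B$, and \eqref{eq:mom2} follows from \eqref{eq:mom1} for every multiplication operator.

\subsection{Main Result}

Given normalized states $\Psi_N\in\fE$, define
\begin{equation}
\cB:=\frac1{\sqrt N}\sum_{j=1}^N\big(B_j-\bE_{\Psi_N}[B_1]\big).
\end{equation}
Let $\mu$ be the spectral measure of $B$ in the state $\varphi$, with characteristic function $\hat\mu(t)=\lr{\varphi,\e^{\ii tB}\varphi}$.

\begin{theorem}\label{thm:main}
Let $a\in\N_0$, let Assumptions \ref{ass:V} to \ref{ass:B} hold, and let $\Psi_N\in\fE$ be normalized. There are real polynomials $\mathfrak p_0,\dots,\mathfrak p_a$ and a constant $C$ such that
\begin{equation}\label{eq:ba}
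b_a(x):=\sum_{j=0}^aN^{-\frac j2}\,\mathfrak p_j(x)\,\frac{\e^{-x^2/(2\sigma^2)}}{\sqrt{2\pi\sigma^2}},
\end{equation}
with $\sigma>0$ from \eqref{eq:sigma}, has the following properties for all large $N$.
\begin{enumerate}
\item For every bounded $g\in C^{a+1}(\R)$,
\begin{equation}\label{eq:weak}
\Big|\bE_{\Psi_N}[g(\cB)]-\int g\,b_a\Big|\leq CN^{-\frac{a+1}2}\Big(\norm g_\infty+\min\big\{\norm{g^{(a+1)}}_\infty,\norm{g^{(a+1)}}_{1}\big\}\Big).
\end{equation}
\item If $a=0$, or if $a\geq1$ and
\begin{equation}\label{eq:cond}
\liminf_{t\to\infty}\,t^{2/a}\big(1-|\hat\mu(t)|\big)>0,
\end{equation}
then
\begin{equation}\label{eq:strong}
\sup_{I\ \mathrm{interval}}\Big|\bP_{\Psi_N}(\cB\in I)-\int_Ib_a\Big|\leq CN^{-\frac{a+1}2}.
\end{equation}
\item If some convolution power of $\mu$ has a non-zero absolutely continuous part, then
\begin{equation}\label{eq:TV}
\sup_{A\ \mathrm{Borel}}\Big|\bP_{\Psi_N}(\cB\in A)-\int_Ab_a\Big|\leq CN^{-\frac{a+1}2}.
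\end{equation}
\item If $\Psi_N$ is the ground state, or if $B$ is a multiplication operator, then the conditions in (b) and (c) are also necessary for \eqref{eq:strong} and \eqref{eq:TV}, respectively.
\end{enumerate}
The degrees and coefficients of the $\mathfrak p_j$ are bounded uniformly in $N$. The polynomials depend on $N$ and $\Psi_N$ only through the Bogoliubov eigenstate $\chi_0$ from Lemma \ref{lem:chi}, up to its phase. In particular, they are independent of $N$ if $E_0$ is simple.
\end{theorem}

\begin{remark}
Theorem 1 of \cite{BP} gives the rate in \eqref{eq:weak} for $g\in L^1$ with $(1+|s|^{3a+4})\hat g\in L^1$, provided that $B$ is bounded, $E_0$ is simple and \eqref{eq:oldass} holds. In that setting our polynomials agree with those of \cite{BP}, by uniqueness of asymptotic expansions. Unlike \cite{BP}, we do not track the dependence of the constants on $B$. For the probability of a fixed interval in the ground state, \cite[Remark 1.1]{BP} obtains the rate $N^{-\gamma}$ for every $\gamma<1/6$. The case $a=0$ of (b) gives the Berry--Esseen rate $N^{-1/2}$ for all low-energy eigenstates.
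\end{remark}

\begin{remark}
The number of derivatives in (a) is optimal. If $B$ is a projection and $g(x)=\e^{2\pi\ii\sqrt Nx}$, then $|\bE_{\Psi_N}[g(\cB)]|=1$ and $\int gb_a\to0$, while the H\"older norm $\norm g_{C^\gamma}$ is $\cO(N^{\gamma/2})$. Hence \eqref{eq:weak} cannot hold with $\norm g_{C^\gamma}$ for any $\gamma<a+1$. The hypothesis of (d) cannot be dropped either, see Remark \ref{rem:counter}.
\end{remark}

Although $\sigma$ and the $\mathfrak p_j$ depend on the correlations, the conditions in (b) and (c) involve only the condensate. The reason is that the law $P_N$ of $\sum_jB_j$ and the convolution powers of $\mu$ approximately divide each other in the algebra of finite measures. First, $P_N$ has a factor $\mu^{*\lfloor cN\rfloor}$, up to an exponentially small error. Second, under the hypothesis of (d), $P_N$ is an approximate factor of $\mu^{*LN}$ for large $L$. Together with an expansion of the characteristic function for frequencies up to order $\sqrt N$, this compares the Edgeworth remainder of the gas with that of independent random variables (Theorem \ref{thm:comp}).

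CLTs for Bose gases were proved for the mean-field dynamics in \cite{BKS,BSS} and for the Gross--Pitaevskii ground state in \cite{RS}. Large deviation bounds for the mean-field ground state are given in \cite{Rad}, and exponential bounds on the number of excitations in \cite{MP,NR}. For quantum lattice systems, a Berry--Esseen bound that is optimal up to logarithms was obtained in \cite{CBGAS}. In classical probability, strong expansions for weakly dependent sequences are known under a conditional Cram\'er condition \cite{GH}. For independent summands, polynomial lower bounds on $1-|\hat\mu|$ were used in \cite{AP}, and Bobkov \cite{Bobkov} showed that they are equivalent to polynomial Edgeworth rates up to logarithmic factors.

Section \ref{sec:framework} sets up the many-body framework. Section \ref{sec:prob} states the comparison with the product state and gives examples. All proofs are in Section \ref{sec:proofs}. Throughout, $N$ is large, and $C,c>0$ denote constants that may depend on $V,v,E_0,B,a$, but not on $N$ or $\Psi_N$.

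\section{Many-body framework}\label{sec:framework}

\subsection{Excitations from the condensate}

For $\Psi\in\fH^N_{\rm sym}$ and $S\subset\{1,\dots,N\}$, let $\Psi_S:=\prod_{j\in S}q_j\prod_{j\notin S}p_j\,\Psi$. Then $\Psi=\sum_S\Psi_S$ is an orthogonal decomposition. By symmetry,
\begin{equation}\label{eq:PsiS}
\Psi_S=\binom Nk^{-1/2}\chi^{(k)}\big((x_j)_{j\in S}\big)\prod_{j\notin S}\varphi(x_j),\qquad k=|S|,
\end{equation}
with symmetric functions $\chi^{(k)}\in\fH_\perp^{\otimes k}$, where $\fH_\perp:=q\fH$. The map $U_{N,\varphi}:\Psi\mapsto\chi=(\chi^{(k)})_{k\leq N}$ is the excitation map of \cite{LNSS}. It is an isometry into the bosonic Fock space $\Fock_\perp$ over $\fH_\perp$, which we regard as a subspace of the Fock space $\Fock$ over $\fH$.

We use the standard operators $\ad(g)$, $a(g)$, $\dG(A)$, $\Gamma(A)=\bigoplus_kA^{\otimes k}$ and $\cN=\dG(1)$ on $\Fock$. The excitation map intertwines $\Np:=\sum_jq_j$ with $\cN$.

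\subsection{Bogoliubov theory}\label{sec:bog}

Let $K$ be the operator with kernel $K(x,y)=\varphi(x)v(x-y)\varphi(y)$. The Bogoliubov Hamiltonian on $\Fock_\perp$ is
\begin{equation}
\mathbb H_0=\dG(h+qKq)+\frac12\int(q_1q_2K)(x,y)\big(\ad_x\ad_y+a_xa_y\big)\dd x\dd y .
\end{equation}
There is a unitary $\bU$ such that
\[
\bU\,\mathbb H_0\bU^*=\dG(D)+\inf\operatorname{spec}\mathbb H_0,\qquad \bU a(g)\bU^*=a(U_0g)+\ad(\overline{V_0g}).
\]
Here $U_0$ is bounded, $V_0$ is Hilbert--Schmidt, and $D>0$ has an orthonormal basis of eigenvectors \cite[Section 2.2]{BP}. We extend $\bU$ to $\Fock$ by letting it act trivially on the mode $\varphi$. Put
\begin{equation}\label{eq:sigma}
f:=qB\varphi,\qquad\nu:=U_0f+\overline{V_0f},\qquad\sigma:=\norm\nu .
\end{equation}
Then $\bU(\ad(f)+a(f))\bU^*=\ad(\nu)+a(\nu)$. In particular $\sigma>0$, because $f\neq0$.

We say that $\xi\in\Fock$ has at most $k$ quasi-particles if $\bU\xi\in\operatorname{ran}\mathbf 1(\cN\leq k)$. A creation or annihilation operator increases this number by at most one, and $\dG(A)$ with $A$ bounded increases it by at most two. We need three further facts.

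First, if $\xi$ and $\xi'$ have at most $k$ quasi-particles, then
\begin{equation}\label{eq:weyl}
\lr{\xi,\e^{\ii s(\ad(f)+a(f))}\xi'}=\e^{-\sigma^2s^2/2}\,\lr{\e^{-\ii sa(\nu)}\bU\xi,\e^{\ii sa(\nu)}\bU\xi'},\qquad s\in\R,
\end{equation}
and the last factor is a polynomial in $s$ of degree at most $2k$.

Second, every eigenvector $\chi_0$ of $\mathbb H_0$ satisfies
\begin{equation}\label{eq:meanzero}
\lr{\chi_0,(\ad(f)+a(f))\chi_0}=0,
\end{equation}
since annihilating an eigenmode of $D$ strictly lowers the eigenvalue of $\dG(D)$.

Third, the ground state $\bU^*\Omega$, with $\Omega$ the vacuum, is a multiple of a Gaussian vector $\Omega_\Theta:=\exp(\frac12\int\Theta(x,y)\ad_x\ad_y)\Omega$. Here $\Theta$ is a symmetric Hilbert--Schmidt kernel of operator norm less than one. Two such vectors satisfy $\lr{\Omega_\Theta,\Omega_{\Theta'}}=\det(1-\Theta^*\Theta')^{-1/2}\neq0$ \cite[Chapter 11]{DG}. Since $\Gamma(A)\Omega_\Theta=\Omega_{A\Theta A^T}$, we obtain
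\begin{equation}\label{eq:nonzero}
\lr{\bU^*\Omega,\Gamma(A)\bU^*\Omega}\neq0\qquad\text{for every contraction $A$ on }\fH_\perp .
\end{equation}

\subsection{Low-energy eigenstates of $H_N$}

We begin with three a priori estimates.

\begin{proposition}\label{prop:apriori}
Let Assumptions \ref{ass:V} and \ref{ass:v} hold.
\begin{enumerate}
\item $H_N-N\eH\geq\frac12\sum_{j=1}^Nh_j-C$ on $\fH^N_{\rm sym}$ for all $N\geq2$.
\item There is $\kappa_0>0$ such that $\norm{\e^{\kappa_0\Np}\Psi}\leq C$ for all normalized $\Psi\in\fE$.
\item For every $\delta\in(0,1)$, all normalized $\Psi\in\fE$ and almost all $x$,
\[
\sqrt N\,\norm{(q_1\Psi)(x,\cdot)}_{\fH^{N-1}}\leq C_\delta\,\varphi(x)^{1-\delta}.
\]
If $B$ is a multiplication operator, then \eqref{eq:mom1} implies \eqref{eq:mom2} with $r=a+2$.
\end{enumerate}
\end{proposition}

Part (a) is known for bounded $v$ \cite{GS} and, with error $\cO(N^{1/3})$, for the Coulomb potential \cite{LNSS}. For the ground state with these potentials, (b) is due to Mitrouskas and Pickl \cite{MP}.

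By (a), the results of \cite{BPS} apply. Let $\bP^N$ be the orthogonal projection in $\Fock$ onto $U_{N,\varphi}\fE$, and let $\bP_0$ project onto $\ker(\mathbb H_0-E_0)$. The expansion of spectral projections in \cite[Section 3]{BPS}, reviewed in \cite[Sections 2.2 and 2.5]{B}, states that there are $N$-independent operators $\bP_\ell$ with
\begin{equation}\label{eq:BPS}
\Big\|\bP^N-\sum_{\ell<K}N^{-\ell/2}\,\bP_\ell\Big\|\leq C_KN^{-K/2}\qquad\text{for all }K\in\N .
\end{equation}
We have re-expanded the powers of $N-1$ used there. Each $\bP_\ell$ is a finite sum of products of $\bP_0$, reduced resolvents of $\mathbb H_0$, and polynomials in creation and annihilation operators, and each product contains a factor $\bP_0$. The vectors in its range therefore have a bounded number of quasi-particles.

For unbounded $B$ we need this expansion in a stronger norm. Set
\begin{equation}
m:=a+1,\qquad\lr B:=1+|B|,\qquad\cY:=1+\dG(\lr B),\qquad\norm\xi_*:=\norm{\e^{2\kappa\cN}\cY^{m/2}\xi}.
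\end{equation}

\begin{lem}\label{lem:chi}
Let Assumptions \ref{ass:V} to \ref{ass:B} hold and fix $\kappa>0$ small enough. For normalized $\Psi_N\in\fE$ and $\chi=U_{N,\varphi}\Psi_N$, there are a unit vector $\chi_0\in\ker(\mathbb H_0-E_0)$ and vectors $\chi_\ell\in\Fock_\perp$ such that
\[
\Big\|\chi-\sum_{\ell<K}N^{-\ell/2}\chi_\ell\Big\|_*\leq C_KN^{-K/2}\qquad\text{for all }K\in\N .
\]
Each $\chi_\ell$ is the image of $\chi_0$ under an $N$-independent linear map. It has at most $C_\ell$ quasi-particles, and $\norm{\chi_\ell}_*\leq C_\ell$.
\end{lem}

\section{Probabilistic picture}\label{sec:prob}

\subsection{Random variables and test functions}

For $\Phi,\Phi'\in\fH^n$, not necessarily symmetric, define the complex measure
\[
\rho[\Phi,\Phi'](A):=\lr{\Phi,\mathbf 1_A(B_1+\dots+B_n)\Phi'},\qquad\rho[\Phi]:=\rho[\Phi,\Phi].
\]
For $n=0$ it is a multiple of $\delta_0$. Thus $\mu=\rho[\varphi]$, and $P_N=\rho[\Psi_N]$ is the law of $\sum_jB_j$. Tensor products of vectors correspond to convolutions of measures, and the total variation norm satisfies
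\begin{equation}\label{eq:rho}
\tv{\rho[\Phi,\Phi']}\leq\norm\Phi\norm{\Phi'},\qquad\tv{\rho[\Phi]-\rho[\Phi']}\leq(\norm\Phi+\norm{\Phi'})\norm{\Phi-\Phi'}.
\end{equation}
Fourier transforms of measures and densities are normalized by $\hat\rho(t)=\int\e^{\ii tx}\rho(\mathrm dx)$.

We call a class $\cG$ of Borel functions $g$ with $|g|\leq1$ \emph{admissible} if it is closed under $g\mapsto g(\lambda\,\cdot+y)$ for all $0<\lambda\leq1$ and $y\in\R$. Examples are the indicator functions of intervals, those of Borel sets, and the functions for which the bracket on the right of \eqref{eq:weak} is at most one. The Edgeworth remainder for such a class is
\begin{equation}
\Delta_N(\cG):=\sup_{g\in\cG}\Big|\bE_{\Psi_N}[g(\cB)]-\int g\,b_a\Big|.
\end{equation}

\subsection{Edgeworth expansion for the product state}

In the state $\varphi^{\otimes N}$, the law of $\sum_jB_j$ is $\mu^{*N}$. Let $\Delta_N^\iid(\cG)$ be the corresponding remainder. It is formed with the classical Edgeworth density $b_a^\iid$ of order $a$ \cite[Chapter VI]{Petrov}, which has the form \eqref{eq:ba} with $\norm f$ in place of $\sigma$.

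\begin{lem}\label{lem:iid}
Assume \eqref{eq:mom1} and $f\neq0$. The bound $\Delta_N^\iid(\cG)=\cO(N^{-(a+1)/2})$ holds
\begin{enumerate}
\item always, if $\cG$ consists of the $g\in C^{a+1}(\R)$ for which the bracket in \eqref{eq:weak} is at most one;
\item if and only if \eqref{eq:cond} holds, if $a\geq1$ and $\cG$ consists of the indicators of intervals;
\item if and only if some $\mu^{*n}$ has a non-zero absolutely continuous part, if $\cG$ consists of the indicators of Borel sets.
\end{enumerate}
\end{lem}

Parts (a) and (c) are essentially classical; see \cite{Petrov} and \cite{BC}. Part (b) is a version without logarithms of the equivalence in \cite[Theorem 1.1]{Bobkov}. Since we need these precise forms, we prove them in Section \ref{sec:iid}.

\subsection{Edgeworth expansion for the interacting gas}

The interacting gas inherits these statements through the following comparison.

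\begin{theorem}\label{thm:comp}
In the setting of Theorem \ref{thm:main}, let $\cG$ be any admissible class.
\begin{enumerate}
\item There are $C,c>0$, independent of $\cG$, such that
\[
\Delta_N(\cG)\leq C\Big(\Delta^\iid_{\lfloor cN\rfloor}(\cG)+N^{-\frac{a+1}2}\Big).
\]
\item If $\Psi_N$ is the ground state, or if $B$ is a multiplication operator, then for every $0<\gamma\leq\frac{a+1}2$,
\[
\Delta_N(\cG)=\cO(N^{-\gamma})\quad\Longleftrightarrow\quad\Delta_N^\iid(\cG)=\cO(N^{-\gamma}).
\]
\end{enumerate}
\end{theorem}

Let us illustrate Theorem \ref{thm:main} with three multiplication operators. The conclusions hold for every low-energy eigenstate.

If $B$ is a non-constant polynomial in $x$, then $\mu$ is absolutely continuous, and all its moments are finite because $\varphi$ decays exponentially. The expansion holds to all orders in total variation. This covers the centre of mass and the mean square radius of the gas.

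If $B=\mathbf 1_A$ counts the particles in a region $A$, then $|\hat\mu|$ is periodic. The strong expansion \eqref{eq:strong} holds for $a=0$ and fails for every $a\geq1$. It is replaced by a local expansion, see Remark \ref{rem:lattice}.

Finally, let $B$ take exactly the three values $0$, $1$ and $\vartheta$, each on a set of positive measure. Then $1-|\hat\mu(2\pi t)|$ is comparable to $\operatorname{dist}(t,\Z)^2+\operatorname{dist}(\vartheta t,\Z)^2$. Hence \eqref{eq:strong} holds for $a=1$ if and only if $\vartheta$ is badly approximable. By Dirichlet's theorem, it never holds for $a\geq2$.

\section{Proofs}\label{sec:proofs}

Adding a constant to $B$ affects none of our statements, so we assume $\lr{\varphi,B\varphi}=0$. Then $f=B\varphi$, and \eqref{eq:mom1} says that $\norm{\lr B^{m/2}f}<\infty$.

\subsection{Preliminaries}

\subsubsection{Proof of Proposition \ref{prop:apriori}}

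Let $\bK:=\sum_jh_j$. For an even potential $w$, put
\[
W[w](x,y):=w(x-y)-w*\varphi^2(x)-w*\varphi^2(y)+\lr{\varphi,(w*\varphi^2)\varphi}
\]
and $\bW[w]:=\frac1{N-1}\sum_{i<j}W[w](x_i,x_j)$. Then
\begin{equation}\label{eq:HW}
H_N-N\eH=\bK+\bW[v],\qquad\int W[w](x,y)\varphi(y)^2\dd y=0 .
\end{equation}
We will use $q\leq Ch$ and $1-\Delta\leq C(1+h)$. With $k_w(x,y):=w(x-y)\varphi(x)\varphi(y)$, the part of $\bW[w]$ that creates two excitations is
\[
\bW_2[w]:=\frac1{N-1}\sum_{i<j}W[w](x_i,x_j)\,p_ip_j=\frac1{2(N-1)}\int(q_1q_2k_w)(x,y)\,\ad_x\ad_y\dd x\dd y\;a(\varphi)^2 .
\]
Since $\norm{a(\varphi)^2}\leq N$ on $\fH^N_{\rm sym}$, the usual bound for pair creation operators gives
\begin{equation}\label{eq:pair}
|\lr{\Psi,\bW_2[w]\Psi}|\leq C\norm{k_w}_2\,\lr{\Psi,(\Np+1)\Psi}.
\end{equation}

\emph{Part (a).} We split off a bounded potential of positive type, as is done for the Coulomb potential in \cite{MP}. By Assumption \ref{ass:v}, $v$ is uniformly locally square integrable. Hence $v_\tau:=\e^{\tau\Delta}v$ is bounded, continuous and positive definite for $\tau>0$. Integrating $v_\tau(x-y)$ against $\sum_i(\delta_{x_i}-\varphi^2)$ in both variables gives $\sum_{i,j}W[v_\tau](x_i,x_j)\geq0$, as in \cite{GS}. Removing the diagonal terms yields
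\[
\bW[v_\tau]\geq-4\norm{v_\tau}_\infty .
\]
Let $w:=v-v_\tau$. For $\psi\in H^1$ and $\psi_z:=\psi(\cdot+z)$,
\[
\Big|\int v\,(|\psi|^2-|\psi_z|^2)\Big|\leq\norm{\psi-\psi_z}\big(\norm{v\psi}+\norm{v\psi_z}\big)\leq C|z|\norm\psi_{H^1}^2 .
\]
Averaging over $z$ with the heat kernel gives $\pm w\leq C\sqrt\tau(1-\Delta)$. By translation invariance of the right side, $\pm W[w](x_1,x_2)\leq C\sqrt\tau(1+h_1)$.

Moreover, $\norm{k_w}_2\to0$ as $\tau\to0$. If $\varphi$ is replaced by a function in $C_c^\infty$, this holds because $w\to0$ in $L^2_{\rm loc}$. It extends to $\varphi$ by approximation in $H^1$, since $w^2\leq2v^2+2\e^{\tau\Delta}(v^2)\leq C(1-\Delta)$ uniformly in $\tau$.

For $\Psi':=(1-p_1p_2)\Psi$ we have $\lr{\Psi',(1+h_1)\Psi'}\leq\lr{\Psi,(q_1+q_2+h_1)\Psi}\leq CN^{-1}\lr{\Psi,\bK\Psi}$. Therefore \eqref{eq:HW} and \eqref{eq:pair} give
\begin{align*}
|\lr{\Psi,\bW[w]\Psi}|&=\Big|\frac N2\lr{\Psi',W[w](x_1,x_2)\Psi'}+2\operatorname{Re}\lr{\Psi,\bW_2[w]\Psi}\Big|\\
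&\leq C\big(\sqrt\tau+\norm{k_w}_2\big)\lr{\Psi,(\bK+1)\Psi}.
\end{align*}
Choosing $\tau$ so small that the prefactor is at most $\frac12$ proves (a).

Since $\dim\fE$ is bounded, it suffices to prove (b) and (c) for a normalized eigenvector $\Psi$ of $H_N-N\eH$ with eigenvalue $\lambda\leq C$. By (a), $\lr{\Psi,\bK\Psi}\leq C$. From now on $W:=W[v]$.

\emph{Part (b).} Let $\bW_j$ be the part of $\bW[v]$ that raises $\Np$ by $j$. The operator $W(x_1,x_2)p_1$ is bounded, so for symmetric $\Phi$,
\[
|\lr{\Phi,\bW_1\Phi}|=N|\lr{q_1q_2\Phi,W(x_1,x_2)p_1q_2\Phi}|\leq C\lr{\Phi,\Np\Phi}.
\]
For $\Phi:=\e^{\kappa_0\Np}\Psi$ with $\kappa_0\leq1$, the eigenvalue equation, (a) and \eqref{eq:pair} give
\begin{align*}
\lambda\norm\Phi^2&=\lr{\Phi,(H_N-N\eH)\Phi}+2\sum_{j=1}^2\big(\cosh(j\kappa_0)-1\big)\operatorname{Re}\lr{\Phi,\bW_j\Phi}\\
&\geq(c-C\kappa_0^2)\lr{\Phi,\Np\Phi}-C\norm\Phi^2 .
\end{align*}
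For small $\kappa_0$ we obtain $\lr{\Phi,\Np\Phi}\leq C_1\norm\Phi^2$. By Markov's inequality, $\norm\Phi^2\leq2\norm{\mathbf 1(\Np\leq2C_1)\Phi}^2\leq2\e^{4\kappa_0C_1}$.

\emph{Part (c).} We regard $\Psi$ and $\Xi:=\sqrt Nq_1\Psi$ as functions of $x=x_1$ with values in $\fH^{N-1}_{\rm sym}$. Write
\[
H_N-N\eH=h_1+H'+U(x_1),\qquad U(x):=\frac1{N-1}\sum_{j\geq2}W(x,x_j),\qquad\bK':=\sum_{j\geq2}h_j .
\]
The operator $H'$ is a convex combination of $\bK'$ and $H_{N-1}-(N-1)\eH$, so $H'\geq\frac12\bK'-C$. Uniformly in $x$, we have $W(x,\cdot)^2\leq C(1+h)$ and $pW(x,\cdot)p=0$. Hence, for $\Phi\in\fH^{N-1}_{\rm sym}$,
\begin{equation}\label{eq:U}
|\lr{\Phi,U(x)\Phi}|\leq C\norm{q_2\Phi}\norm\Phi+C\lr{\Phi,h_2\Phi}\leq CN^{-1/2}\lr{\Phi,(\bK'+1)\Phi}.
\end{equation}
Applying $\sqrt Nq_1$ to the eigenvalue equation gives, in the form sense,
\begin{equation}\label{eq:Xi}
\big(h_1+H'+U(x)-\lambda\big)\Xi=\varphi(x)J(x),\qquad J(x):=\sqrt N\int\varphi(y)\big(U(y)-U(x)\big)\Psi(y)\dd y .
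\end{equation}
By \eqref{eq:U}, $\norm{(\bK'+1)^{-1/2}J(x)}\leq C$ and $H'+U(x)-\lambda\geq\frac14(\bK'+1)-C$. With $u(x):=(\norm{\Xi(x)}^2+\varphi(x)^2)^{1/2}$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:pointwise}
\operatorname{Re}\big\langle\Xi(x),\varphi(x)J(x)-(H'+U(x)-\lambda)\Xi(x)\big\rangle\leq\Lambda u(x)^2
\end{equation}
for a constant $\Lambda>0$.

The function $\varphi$ is $C^1$ and strictly positive by elliptic regularity. For $0\leq\eta\in C_c^\infty$, we may thus test \eqref{eq:Xi} with $\eta\Xi/u$ and $h\varphi=0$ with $\eta\varphi/u$. Adding the results and using \eqref{eq:pointwise} and $|\nabla u|^2\leq\norm{\nabla\Xi}^2+|\nabla\varphi|^2$, we obtain $hu\leq\Lambda u$ as distributions. In particular $-\Delta u\leq Cu$. Since $\norm u_2^2=1+\lr{\Psi,\Np\Psi}\leq C$, it follows that $u\leq\e^C\e^\Delta u\leq C$.

Write $h=-\Delta+V_{\rm eff}$, and let $\psi$ be $\varphi^{1-\delta}$ or $\e^{-|x|}$. Away from the origin, these functions satisfy $h\psi\geq\delta V_{\rm eff}\psi$ and $h\psi\geq(V_{\rm eff}-1)\psi$, respectively. Choose $R$ such that $h\psi\geq\Lambda\psi$ and $V_{\rm eff}\geq\Lambda$ for $|x|>R$. Then choose $C'$, independent of $N$, such that $u\leq C'\psi$ for $|x|\leq R+1$. For $|x|>R$ we have $\Delta(u-C'\psi)\geq(V_{\rm eff}-\Lambda)(u-C'\psi)$. By Kato's inequality, $(u-C'\psi)_+$ is subharmonic on $\R^d$. It is square integrable and hence vanishes. This proves $u\leq C_\delta\varphi^{1-\delta}$ and $\varphi\leq u\leq C\e^{-|x|}$.

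Finally, let $B$ be multiplication by $b(x)$ and take $\delta=1/(2a+6)$. H\"older's inequality gives
\[
N\norm{|B_1|^{(a+2)/2}q_1\Psi}^2\leq C\int|b|^{a+2}\varphi^{2-2\delta}\leq C\Big(\int|b|^{a+3}\varphi^2\Big)^{\frac{a+2}{a+3}}\Big(\int\varphi\Big)^{\frac1{a+3}},
\]
which is finite by \eqref{eq:mom1}.\qed

\subsubsection{Proof of Lemma \ref{lem:chi}}

Let $\cZ:=\e^{\kappa_0\cN}+\dG(\lr B^r)^{1/2}$. By Proposition \ref{prop:apriori}(b) and \eqref{eq:mom2}, $\norm{\cZ\bP^N}\leq C$. The operators $\cN,\cY,\cZ$ commute, and $\cY\leq(1+\cN)\cZ^{2/r}$. As $m<r$, for small $\kappa$ there is $\vartheta<1$ with $\norm\xi_*\leq C\norm{\cZ^\vartheta\xi}$.

We first bound the coefficients in \eqref{eq:BPS}. Fix $K>\ell$, write down \eqref{eq:BPS} for $N=n,2n,\dots,Kn$, and invert the Vandermonde matrix $(j^{-k/2})_{1\leq j\leq K,\,0\leq k<K}$. This expresses $n^{-\ell/2}\bP_\ell$ as a fixed linear combination of the $\bP^{jn}$, up to an error $\cO(n^{-K/2})$. Hence
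\[
\norm{\mathbf 1(\cZ>R)\bP_\ell}\leq C_Kn^{\ell/2}\big(R^{-1}+n^{-K/2}\big)\leq C_KR^{-1+\ell/K}
\]
for large $R$, where we chose $n=\lceil R^{2/K}\rceil$. Since $K$ is arbitrary, summing over dyadic $R$ shows that $\cZ^{\vartheta'}\bP_\ell$ is bounded for every $\vartheta'<1$.

Fix $\vartheta'\in(\vartheta,1)$ and let $\mathcal R_K$ be the remainder in \eqref{eq:BPS}. Then $\norm{\cZ^{\vartheta'}\mathcal R_K}\leq C_K$, and H\"older's inequality gives $\norm{\cZ^\vartheta\mathcal R_K}\leq C_KN^{-(1-\vartheta/\vartheta')K/2}$. Using again that $K$ is arbitrary, we conclude that \eqref{eq:BPS} remains true after multiplication by $\cZ^\vartheta$ from the left.

Since $\norm{\bP^N-\bP_0}<1$, the operator $\mathbb J_N:=\bP^N(\bP_0\bP^N\bP_0)^{-1/2}$ maps $\operatorname{ran}\bP_0$ unitarily onto $\operatorname{ran}\bP^N$. Put $\chi_0:=\mathbb J_N^{-1}\chi$. The finite matrix $(\bP_0\bP^N\bP_0)^{-1/2}$ has an asymptotic expansion in $N^{-1/2}$ with leading term $1$. Multiplying it with the weighted expansion of $\bP^N$ proves the lemma, since $\chi_\ell$ lies in the span of the ranges of $\bP_0,\dots,\bP_\ell$.\qed

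\subsection{Strategy of proof}

Theorem \ref{thm:comp} rests on three propositions, all under Assumptions \ref{ass:V} to \ref{ass:B}. The first concerns the characteristic function $\phi_N(s):=\bE_{\Psi_N}[\e^{\ii s\cB}]$. Its error decays in $s$, whereas the corresponding error in \cite{BP} grows polynomially.

\begin{proposition}\label{prop:low}
There are $t_0>0$ and polynomials $\mathfrak p_j$, with the properties listed at the end of Theorem \ref{thm:main}, such that
\begin{equation}\label{eq:low}
|(\phi_N-\hat b_a)(s)|+|(\phi_N-\hat b_a)'(s)|\leq CN^{-m/2}\e^{-cs^2}\qquad\text{for }|s|\leq t_0\sqrt N .
\end{equation}
The same holds for the product state, with $b_a^\iid$ in place of $b_a$.
\end{proposition}

This reduces $\Delta_N(\cG)$ to the contribution of the high frequencies of $P_N$. The other two propositions compare that contribution with the one of $\mu^{*N}$.

\begin{proposition}\label{prop:split}
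There are $c\in(0,1)$ and signed measures $\rho_N$ with $\tv{\rho_N}\leq C$ such that
\[
\tv{P_N-\mu^{*\lfloor cN\rfloor}*\rho_N}\leq C\e^{-cN/4}.
\]
\end{proposition}

\begin{proposition}\label{prop:converse}
Let $\Psi_N$ be the ground state, or let $B$ be a multiplication operator. For every $\varepsilon>0$ there are $L\in\N$ and complex measures $\tilde\rho_N$ with $\tv{\tilde\rho_N}\leq C$ such that, for large $N$,
\[
\tv{\mu^{*LN}-P_N*\tilde\rho_N}\leq\varepsilon .
\]
\end{proposition}

\subsection{Proofs of the propositions}

\subsubsection{Proof of Proposition \ref{prop:low}}

\emph{Step 1: a two-parameter family.} Define
\begin{equation}\label{eq:alphabeta}
\alpha(y):=-\int_0^1(1-\tau)\lr{f,\e^{\ii\tau yB}f}\dd\tau,\qquad\beta(y):=\int_0^1\e^{\ii\tau yB}f\dd\tau,
\end{equation}
so that $\hat\mu(y)=1+y^2\alpha(y)$ and $\e^{\ii yB}\varphi=\varphi+\ii y\beta(y)$. Put
\begin{equation}\label{eq:A}
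A(t,y):=\big(1+t^2\alpha(y)\big)p+\ii t\,q|\beta(y)\rangle\langle\varphi|+\ii t\,|\varphi\rangle\langle\beta(-y)|q+q\e^{\ii yB}q
\end{equation}
and
\[
G(s,y):=\lr{\Psi_N,A(s/\sqrt N,y)^{\otimes N}\Psi_N}.
\]
Since $A(t,t)=\e^{\ii tB}$, the characteristic function of $N^{-1/2}\sum_jB_j$ is $G(s,s/\sqrt N)$.

We insert \eqref{eq:PsiS} on both sides of the inner product and sort the pairs $(S,S')$ by $\bn=(n_1,n_2,n_3):=(|S\setminus S'|,|S'\setminus S|,|S\cap S'|)$. With $n:=n_1+n_2+n_3$, there are $N!/(n_1!n_2!n_3!(N-n)!)$ such pairs. This gives
\begin{equation}\label{eq:series}
G(s,y)=\sum_{\bn\in\N_0^3}\frac{(\ii s)^{n_1+n_2}}{n_1!\,n_2!}\,w_{N,\bn}\big(s^2\alpha(y)\big)\,M_\bn(y;\chi,\chi),
\end{equation}
where
\begin{align*}
M_\bn(y;\xi,\xi')&:=\big\langle a(\beta(y))^{n_1}\xi,\;\mathbf 1(\cN=n_3)\,\Gamma(\e^{\ii yB})\,a(\beta(-y))^{n_2}\xi'\big\rangle,\\
w_{N,\bn}(u)&:=\frac{d_n}{\sqrt{d_{n_1+n_3}d_{n_2+n_3}}}\Big(1+\frac uN\Big)^{N-n},\qquad d_k:=\prod_{0\leq j<k}\Big(1-\frac jN\Big),
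\end{align*}
and $w_{N,\bn}:=0$ for $n>N$. Since $d_k$ is decreasing, $|w_{N,\bn}(u)|\leq\e^{|u|}$.

By \eqref{eq:alphabeta}, $M_\bn(y;\xi,\xi')$ is $\sqrt{(n_1+n_3)!(n_2+n_3)!}/n_3!$ times an average of the quantities
\begin{equation}\label{eq:Mint}
\Big\langle\xi^{(n_1+n_3)}\otimes f^{\otimes n_2},\;\e^{\ii y\sum_{j\leq n}\tau_jB_j}\,f^{\otimes n_1}\otimes\xi'^{(n_3+n_2)}\Big\rangle,\qquad\tau_j\in[0,1].
\end{equation}
When differentiating up to $m$ times in $y$, we let half of the power of $|\sum_j\tau_jB_j|$ act on each side. We have
\[
\Big\|\Big(1+\sum_j\lr{B_j}\Big)^{m/2}\,\xi^{(k)}\otimes f^{\otimes l}\Big\|\leq C^l\norm{\cY^{m/2}\xi^{(k)}}\leq C^l\e^{-2\kappa k}\norm\xi_*
\]
and $(j+k)!/k!\leq j!\,\kappa^{-j}\e^{\kappa(j+k)}$. Thus $M_\bn$ is $C^m$ in $y$, with
\begin{equation}\label{eq:Mbound}
|\partial_y^\ell M_\bn(y;\xi,\xi')|\leq C^{1+n_1+n_2}\sqrt{n_1!\,n_2!}\;\e^{-\kappa n}\norm\xi_*\norm{\xi'}_*\qquad(\ell\leq m).
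\end{equation}
Likewise, $\alpha$ has $m$ bounded continuous derivatives.

We will twice use the following truncation: replace $B$ by $B\mathbf 1(|B|\leq R)$ in all exponentials, keeping $f$ fixed. By \eqref{eq:Mint} and dominated convergence, the truncated $\alpha$ and $M_\bn$ converge as $R\to\infty$, together with their first $m$ derivatives. The bound \eqref{eq:Mbound} is uniform in $R$.

\medskip
\emph{Step 2: a contraction estimate.} Let $\theta:=\e^{-\kappa}$ and $T:=p+\theta q$. We claim that, for $t_0$ small,
\begin{equation}\label{eq:contr}
\norm{TA(t,y)T}\leq1-ct^2\qquad\text{for real }|t|,|y|\leq t_0 .
\end{equation}
By strong continuity we may assume $y\neq0$. Then $A=1+\Lambda Y\Lambda$ with $Y:=\e^{\ii yB}-1$ and $\Lambda:=(t/y)p+q$. From $Y+Y^*=-Y^*Y$ and $\Lambda^2-1\leq(t/y)^2p$, we obtain
\begin{equation}\label{eq:AA}
A^*A=1+\Lambda Y^*(\Lambda^2-1)Y\Lambda\leq1+(A-1)^*p(A-1).
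\end{equation}
Let $z\varphi+\xi$ be a unit vector with $\xi\perp\varphi$. Set $\psi:=T(z\varphi+\xi)$ and $X:=\norm\xi^2+\norm{qA\psi}^2$. We have $qA\psi=\ii tz\,q\beta(y)+\theta q\e^{\ii yB}\xi$, and $\norm{q\beta(y)}\geq\norm f/2$ for small $y$. Hence $t^2|z|^2\leq CX$, and so $t^2\leq CX$. Also $\norm{p(A-1)\psi}^2\leq Ct^2(t^2+\norm\xi^2)\leq Ct^2X$. By \eqref{eq:AA},
\[
\norm{TA\psi}^2=\norm{A\psi}^2-(1-\theta^2)\norm{qA\psi}^2\leq1-(1-\theta^2)X+Ct^2X .
\]
For small $t_0$ this is at most $1-ct^2$, which proves \eqref{eq:contr}.

\medskip
\emph{Step 3: Gaussian decay of derivatives.} We claim that, for $\epsilon\in\{0,1\}$ and $\ell\leq m$,
\begin{equation}\label{eq:Gbound}
|\partial_s^\epsilon\partial_y^\ell G(s,y)|\leq C\e^{-cs^2}\qquad\text{for }|s|\leq t_0\sqrt N,\ |y|\leq t_0 .
\end{equation}
Define $I_\ell\psi:=(\lr{\varphi,\psi},\sqrt N\lr B^{\ell/2}q\psi)\in\C\oplus\fH$. Consider the four terms of \eqref{eq:A} and note that $\norm{\lr B^{-\ell/2}\partial_y^\ell\beta}\leq\norm{\lr B^{m/2}f}$. For $(\epsilon,\ell)\neq(0,0)$, this shows that, as forms,
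\[
N\,\partial_s^\epsilon\partial_y^\ell A(s/\sqrt N,y)=I_\ell^*X_{\epsilon,\ell}I_\ell,\qquad\norm{X_{\epsilon,\ell}}\leq C(1+s^2).
\]
By the Leibniz rule and the symmetry of $\Psi_N$, $\partial_s^\epsilon\partial_y^\ell G$ is a linear combination, with bounded coefficients, of finitely many terms
\begin{equation}\label{eq:leibniz}
\big\langle\Phi,\,X_{\epsilon_1,\ell_1}\otimes\dots\otimes X_{\epsilon_j,\ell_j}\otimes(TAT)^{\otimes(N-j)}\,\Phi\big\rangle,
\end{equation}
where $0\leq j\leq m+1$, $\ell_1+\dots+\ell_j=\ell$, and
\[
\Phi:=I_{\ell_1}\otimes\dots\otimes I_{\ell_j}\otimes(T^{-1})^{\otimes(N-j)}\,\Psi_N .
\]
For unbounded $B$, this formula follows from the truncation in Step 1, under which $A$ and the $X_{\epsilon,\ell}$ converge strongly.

The contributions of different $\Psi_S$ to $\Phi$ are orthogonal. If $|S|=k$ and $|S\cap\{1,\dots,j\}|=l$, the contribution has squared norm at most $\binom Nk^{-1}N^l\e^{2\kappa k}\norm{\cY^{m/2}\chi^{(k)}}^2$. Among the sets of size $k$, the fraction containing $l$ given indices is at most $(k/N)^l$. Therefore
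\[
\norm\Phi^2\leq\sum_k(1+k)^j\,\e^{2\kappa k}\norm{\cY^{m/2}\chi^{(k)}}^2\leq C\norm\chi_*^2\leq C .
\]
By \eqref{eq:contr}, each term \eqref{eq:leibniz} is bounded by $C(1+s^2)^j(1-cs^2/N)^{N-j}$. This proves \eqref{eq:Gbound}.

Let us write $F\simeq\tilde F$ if $F-\tilde F$ and its derivative obey the bound in \eqref{eq:low}. Let $R(s,y)$ be the remainder after the Taylor polynomial of degree $a$ of $G$ in $y$. By \eqref{eq:Gbound}, $|R|+|\partial_sR|\leq C|y|^m\e^{-cs^2}$ and $|\partial_yR|\leq C|y|^a\e^{-cs^2}$. Setting $y=s/\sqrt N$, we find
\begin{equation}\label{eq:taylor}
G(s,s/\sqrt N)\simeq\sum_{\ell=0}^aN^{-\ell/2}\,\frac{s^\ell}{\ell!}\,\partial_y^\ell G(s,0).
\end{equation}

\medskip
\emph{Step 4: expansion of the Taylor coefficients.} Let $D_\bn:=1+n+|u|$ for $u\in\C$. If $1/N$ is replaced by a complex variable $\lambda$ in the formula for $\e^{-u}w_{N,\bn}(u)$, its logarithm is analytic and bounded by a universal constant for $|\lambda|\leq\frac12D_\bn^{-2}$. The Taylor coefficients $\pi_j(\bn,u)$ of $\e^{-u}w_{N,\bn}(u)$ at $\lambda=0$ are polynomials in $\bn$ and $u$, with $\pi_0=1$ and $|\pi_j|\leq C(2D_\bn^2)^j$. Consequently,
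\begin{equation}\label{eq:w}
\Big|w_{N,\bn}(u)-\e^u\sum_{j<K}N^{-j}\pi_j(\bn,u)\Big|\leq C_KN^{-K}D_\bn^{2K}\e^{|u|}
\end{equation}
for all $\bn$ and $u$. For $N\geq4D_\bn^2$ this is Cauchy's estimate, and otherwise each term on the left obeys the bound separately. By Cauchy's formula, derivatives in $u$ of order at most $a$ satisfy the same estimate.

Insert \eqref{eq:w} and Lemma \ref{lem:chi} into \eqref{eq:series}, and sum using \eqref{eq:Mbound} and $x^k/\sqrt{k!}\leq\e^{x^2/2}$. For $\ell\leq a$ and $s\in\C$ we obtain
\begin{equation}\label{eq:crude}
E_K(s):=\partial_y^\ell G(s,0)-\sum_{j<K}N^{-j/2}g_{\ell,j}(s),\qquad|E_K(s)|\leq C_KN^{-K/2}\e^{C_0|s|^2},
\end{equation}
where $C_0$ does not depend on $K$. After enlarging $C_0$, Cauchy's formula gives the same bound for $E_K'$. Since $\alpha(0)=-\norm f^2/2$, each $g_{\ell,j}$ is a finite sum of terms
\begin{equation}\label{eq:term}
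\e^{-\norm f^2s^2/2}\sum_\bn\frac{(\ii s)^{n_1+n_2}}{n_1!\,n_2!}\,\pi(\bn,s)\,\partial_y^{\ell'}M_\bn(0;\chi_k,\chi_{k'}),
\end{equation}
with $N$-independent polynomials $\pi$ and $\ell'\leq\ell$.

We claim that \eqref{eq:term} is $\e^{-\sigma^2s^2/2}$ times a polynomial of bounded degree. Assume first that $B$ is truncated as in Step 1. By \eqref{eq:Mbound}, the generating function
\[
\sum_\bn\frac{z_1^{n_1}z_2^{n_2}z_3^{n_3}}{n_1!\,n_2!}M_\bn(y;\chi_k,\chi_{k'})=\big\langle\chi_k,\e^{z_1\ad(\beta(y))}\,\Gamma(z_3\e^{\ii yB})\,\e^{z_2a(\beta(-y))}\chi_{k'}\big\rangle
\]
converges for $|z_3|<\e^\kappa$. Apply $\pi(z_1\partial_{z_1},z_2\partial_{z_2},z_3\partial_{z_3},s)\,\partial_y^{\ell'}$ and set $z_1=z_2=\ii s$, $z_3=1$, $y=0$. The sum in \eqref{eq:term} becomes
\[
\lr{\chi_k,\e^{\ii s\ad(f)}\,\mathbb Q\,\e^{\ii sa(f)}\chi_{k'}}.
\]
Here $\mathbb Q$ is a polynomial in $s$, $\cN$, $\dG(B)$ and creation and annihilation operators, of degree bounded independently of the truncation. Conjugation with $\e^{\ii s\ad(f)}$ sends $a(g)$ to $a(g)-\ii s\lr{g,f}$ and $\dG(A)$ to $\dG(A)-\ii s\ad(Af)$. We can therefore move $\mathbb Q$ to the left, where it becomes another such polynomial, and let its adjoint act on $\chi_k$. The result is a polynomial in $s$ whose coefficients have a bounded number of quasi-particles. Since
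\[
\e^{-\norm f^2s^2/2}\,\e^{\ii s\ad(f)}\e^{\ii sa(f)}=\e^{\ii s(\ad(f)+a(f))},
\]
the claim follows from \eqref{eq:weyl}. It persists when the truncation is removed, because a pointwise limit of polynomials of bounded degree is a polynomial. By \eqref{eq:Mbound}, these polynomials are bounded on $[-1,1]$ uniformly in $\chi_0$, so their coefficients are bounded.

For real $|s|\leq t_0\sqrt N$, the claim and \eqref{eq:Gbound} give a second estimate, $|E_K|+|E_K'|\leq C_K\e^{-cs^2}$, with $c$ independent of $K$. We take the geometric mean of this bound and \eqref{eq:crude}, with weight $\eta:=c/(2C_0+2c)$ on the latter:
\[
|E_K(s)|+|E_K'(s)|\leq C_KN^{-\eta K/2}\e^{-cs^2/2}.
\]
Choosing $K\geq m/\eta$ and returning to \eqref{eq:taylor}, we arrive at
\begin{equation}\label{eq:uncentred}
G(s,s/\sqrt N)\simeq\sum_{j=0}^aN^{-j/2}\,\tilde p_j(s)\,\e^{-\sigma^2s^2/2}.
\end{equation}
The coefficients of the polynomials $\tilde p_j$ are $N$-independent sesquilinear forms evaluated at $(\chi_0,\chi_0)$. The term $j=0$ equals $\lr{\chi_0,\e^{\ii s(\ad(f)+a(f))}\chi_0}$.

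\medskip
\emph{Step 5: centring.} We have $\phi_N(s)=\e^{-\ii sx_N}G(s,s/\sqrt N)$ with $x_N:=\sqrt N\,\bE_{\Psi_N}[B_1]$. Differentiating \eqref{eq:uncentred} at $s=0$ and using \eqref{eq:meanzero} gives
\[
\ii x_N=\sum_{j=1}^aN^{-j/2}\tilde p_j'(0)+\cO(N^{-m/2}).
\]
Taylor expansion of $\e^{-\ii sx_N}$ now yields $\phi_N(s)\simeq\sum_{j\leq a}N^{-j/2}p_j(s)\e^{-\sigma^2s^2/2}$ with polynomials $p_j$. As $\phi_N(s)=\overline{\phi_N(-s)}$, we may replace $p_j(s)$ by $\frac12(p_j(s)+\overline{p_j(-s)})$. Fourier inversion then defines real polynomials $\mathfrak p_j$ with the stated properties.

For the product state, the same proof applies with $\chi=\chi_0=\Omega$ and $\bU=1$. The resulting polynomials are the coefficients of the expansion of $\hat\mu(s/\sqrt N)^N$, which is the classical Edgeworth expansion.\qed

\subsubsection{Proof of Proposition \ref{prop:split}}

Choose $\delta\in(0,1)$ with $(1+\delta)/(1-\delta)^2\leq\e^{2\kappa_0}$, and set
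\[
F_0:=\sqrt\delta\,p,\qquad F_1:=\sqrt{1-\delta}\,p+\frac{q}{\sqrt{1-\delta}},\qquad F_2:=\sqrt{\frac\delta{1-\delta}}\,q .
\]
Comparing the four blocks with respect to $p$ and $q$ shows that
\[
X=F_0XF_0+F_1XF_1-F_2XF_2
\]
for every bounded operator $X$ on $\fH$. We apply this identity to each factor of $(\e^{\ii tB})^{\otimes N}$. For $\iota\in\{0,1,2\}^N$, let $F_\iota:=F_{\iota_1}\otimes\dots\otimes F_{\iota_N}$, and let $n_j(\iota)$ count the entries equal to $j$. We obtain
\begin{equation}\label{eq:signed}
P_N=\sum_\iota(-1)^{n_2(\iota)}\rho[F_\iota\Psi_N].
\end{equation}
The vector $F_\iota\Psi_N$ has $n_0(\iota)$ tensor factors equal to $\varphi$. Hence $\rho[F_\iota\Psi_N]$ is the convolution of $\mu^{*n_0(\iota)}$ with a positive measure of mass $\norm{F_\iota\Psi_N}^2$. For $0<z\leq1$, Proposition \ref{prop:apriori}(b) gives
\begin{equation}\label{eq:mass}
\sum_\iota z^{n_0(\iota)}\norm{F_\iota\Psi_N}^2=\Big\langle\Psi_N,\Big((1-\delta+\delta z)p+\frac{1+\delta}{1-\delta}\,q\Big)^{\otimes N}\Psi_N\Big\rangle\leq C(1-\delta+\delta z)^N .
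\end{equation}
Let $c:=\delta/2$. The terms of \eqref{eq:signed} with $n_0(\iota)\geq\lfloor cN\rfloor$ add up to $\mu^{*\lfloor cN\rfloor}*\rho_N$, where $\tv{\rho_N}\leq C$ by \eqref{eq:mass} with $z=1$. By \eqref{eq:mass} with $z=\frac12$, the remaining terms have total mass at most $C2^{cN}(1-c)^N\leq C\e^{-cN/4}$.\qed

\subsubsection{Proof of Proposition \ref{prop:converse}}

\emph{Step 1: removing the interference between different $\Psi_S$.} We add condensate particles and place the original particles at random positions among them. A related operation appears as ``blurring'' in \cite{Lami}. Let $\lambda_k:=\rho[\chi_0^{(k)}]$. We claim that
\begin{equation}\label{eq:dephase}
\Big\|P_N*\mu^{*(L-1)N}-\sum_{k\leq N}\lambda_k*\mu^{*(LN-k)}\Big\|_{\rm TV}\leq C\big(L^{-1/2}+N^{-1/2}\big),
\end{equation}
with $C$ independent of $L$.

Let $J_l:\fH\to\fH^L$ put its argument into the $l$-th factor and $\varphi$ into all others. With $(e_l)$ the standard basis of $\C^L$, define the isometry
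\[
J:=L^{-1/2}\sum_{l=1}^LJ_l\otimes e_l:\ \fH\to\fH^L\otimes\C^L .
\]
For $B':=(B_1+\dots+B_L)\otimes1$ we have $J^*\e^{\ii tB'}J=\hat\mu(t)^{L-1}\e^{\ii tB}$. Writing $\rho'[\,\cdot\,]$ for the spectral measures of $B_1'+\dots+B_N'$, we get
\[
\rho'[J^{\otimes N}\Phi]=\rho[\Phi]*\mu^{*(L-1)N}\qquad\text{for all }\Phi\in\fH^N .
\]
Let $\Pi$ project the factor $\C^L$ onto $\sum_le_l$. It commutes with $B'$, and $\Pi Jp=Jp$. Since $J_l^*J_{l'}=p$ for $l\neq l'$, we have $J^*\Pi J=p+q/L$. Hence $\tilde J:=Jp+(1-\Pi)Jq$ satisfies $J^*\tilde J=\tilde J^*\tilde J=p+(1-1/L)q$, and
\begin{equation}\label{eq:JJ}
\norm{(J^{\otimes N}-\tilde J^{\otimes N})\Phi}^2=\big\langle\Phi,\big(1-(1-1/L)^{\Np}\big)\Phi\big\rangle\leq L^{-1}\lr{\Phi,\Np\Phi}.
\end{equation}
The vectors $\tilde J^{\otimes N}\Psi_S$ lie in different joint eigenspaces of $\Pi_1,\dots,\Pi_N$. Therefore
\[
\rho'[\tilde J^{\otimes N}\Psi_N]=\sum_S\rho'[\tilde J^{\otimes N}\Psi_S].
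\]
By \eqref{eq:rho}, \eqref{eq:JJ} and the Cauchy--Schwarz inequality, replacing $\tilde J$ by $J$ changes each side by at most $2(\lr{\Psi_N,\Np\Psi_N}/L)^{1/2}$ in total variation. Finally, $\sum_{|S|=k}\rho[\Psi_S]=\rho[\chi^{(k)}]*\mu^{*(N-k)}$ by \eqref{eq:PsiS}, and
\[
\sum_k\tv{\rho[\chi^{(k)}]-\lambda_k}\leq2\norm{\chi-\chi_0}\leq CN^{-1/2}.
\]
This proves \eqref{eq:dephase}.

\medskip
\emph{Step 2: the ground state.} Here $\chi_0=\bU^*\Omega$ up to a phase, so the $\lambda_k$ do not depend on $N$. We follow Gelfand's proof of Wiener's lemma. Let $\mathcal A$ be the commutative unital Banach algebra of power series $\sum_{k\geq0}\rho_kz^k$ whose coefficients are complex measures on $\R$, multiplied by convolution, with norm $\sum_k\tv{\rho_k}$.

Let $\mathfrak c$ be a character of $\mathcal A$. By \eqref{eq:rho}, there is a contraction $A$ on $\fH_\perp$ with $\mathfrak c(\rho[g,g']z)=\lr{g,Ag'}$ for $g,g'\in\fH_\perp$. Multiplicativity gives
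\[
\mathfrak c\big(\rho[\xi,\xi']z^k\big)=\lr{\xi,A^{\otimes k}\xi'}
\]
for product vectors, and by \eqref{eq:rho} and density for all $\xi,\xi'\in\fH_\perp^{\otimes k}$. Thus $\mathfrak c(\sum_k\lambda_kz^k)=\lr{\chi_0,\Gamma(A)\chi_0}$, which is non-zero by \eqref{eq:nonzero}. As no character vanishes on it, $\sum_k\lambda_kz^k$ has an inverse $\sum_j\lambda_j'z^j\in\mathcal A$.

The measure $\rho'_N:=\sum_{j\leq N}\lambda'_j*\mu^{*(N-j)}$ is bounded in total variation independently of $N$ and $L$. Moreover,
\[
\Big\|\rho_N'*\sum_{k\leq N}\lambda_k*\mu^{*(LN-k)}-\mu^{*(L+1)N}\Big\|_{\rm TV}\leq\sum_{j+k>N}\tv{\lambda_j'}\tv{\lambda_k},
\]
and the right side tends to zero. Put $\tilde\rho_N:=\rho_N'*\mu^{*(L-1)N}$. By \eqref{eq:dephase},
\[
\tv{P_N*\tilde\rho_N-\mu^{*(L+1)N}}\leq CL^{-1/2}+o(1).
\]
For large $L$ this is the assertion, with $L+1$ in place of $L$.

\medskip
\emph{Step 3: multiplication operators.} Since $\varphi>0$, every $\rho[g,g']$ with $g,g'\in\fH$ has a density $\psi\in L^1(\mu)$ with respect to $\mu$, and $\int\psi\dd\mu=\lr{g,g'}$. Let $X_1,X_2,\dots$ be independent with law $\mu$. By symmetry and the law of large numbers in $L^1$,
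\[
\tv{\rho[g,g']*\mu^{*(n-1)}-\lr{g,g'}\mu^{*n}}\leq\bE\Big|\frac1n\sum_{j=1}^n\psi(X_j)-\lr{g,g'}\Big|\to0\qquad(n\to\infty).
\]
Applying this $k$ times shows that $\tv{\rho[\xi,\xi']*\mu^{*(n-k)}-\lr{\xi,\xi'}\mu^{*n}}\to0$ for product vectors $\xi,\xi'\in\fH^k$. By \eqref{eq:rho} and density, it holds for all $\xi,\xi'\in\fH^k$.

Now expand $\chi_0$ in a fixed basis of the finite-dimensional space $\ker(\mathbb H_0-E_0)$. Dominated convergence in $k$ shows that the sum in \eqref{eq:dephase} differs from $\mu^{*LN}$ by $o(1)$ in total variation. The assertion follows with $\tilde\rho_N:=\mu^{*(L-1)N}$ and $L$ large.\qed

\subsection{Proof of Theorem \ref{thm:comp}}

For a complex measure $\rho$, let $|\rho|_N:=\sup_{g\in\cG}|\int g(x/\sqrt N)\rho(\mathrm dx)|$. Since $\cG$ is admissible, this seminorm is translation invariant and non-increasing in $N$, and
\begin{equation}\label{eq:seminorm}
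|\rho|_N\leq\tv\rho,\qquad|\rho*\rho'|_N\leq|\rho|_N\tv{\rho'}.
\end{equation}
Choose a Schwartz function $\zeta$ with $\hat\zeta=1$ on $[-t_0/2,t_0/2]$ and $\operatorname{supp}\hat\zeta\subset(-t_0,t_0)$. Put
\[
\omega:=\delta_0-\zeta,\qquad r_N:=|P_N*\omega|_N,\qquad r_N^\iid:=|\mu^{*N}*\omega|_N .
\]
The sequence $r_N^\iid$ is non-increasing. We first show that
\begin{equation}\label{eq:reduction}
|\Delta_N(\cG)-r_N|+|\Delta_N^\iid(\cG)-r_N^\iid|\leq CN^{-m/2}.
\end{equation}
Let $Q_N$ be the signed measure that is mapped to $b_a(x)\dd x$ by $x\mapsto(x-N\bE_{\Psi_N}[B_1])/\sqrt N$. Then $\Delta_N(\cG)=|P_N-Q_N|_N$, and
\[
P_N-Q_N=P_N*\omega+(P_N-Q_N)*\zeta-Q_N*\omega .
\]
After the same change of variables, the last two measures have Fourier transforms
\[
(\phi_N-\hat b_a)(s)\,\hat\zeta(s/\sqrt N)\qquad\text{and}\qquad\hat b_a(s)\big(1-\hat\zeta(s/\sqrt N)\big).
\]
The first is $\cO(N^{-m/2})$ in $H^1(\R)$ by Proposition \ref{prop:low}, and the second is exponentially small in $H^1(\R)$. Since $\norm F_{1}\leq C\norm{\hat F}_{H^1}$, both measures are $\cO(N^{-m/2})$ in total variation. The product state is treated in the same way, and \eqref{eq:reduction} follows.

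By Proposition \ref{prop:split} and \eqref{eq:seminorm}, $r_N\leq Cr^\iid_{\lfloor cN\rfloor}+C\e^{-cN/4}$. Together with \eqref{eq:reduction}, this proves (a) and the implication from right to left in (b).

Conversely, assume $\Delta_N(\cG)=\cO(N^{-\gamma})$, so that $r_N=\cO(N^{-\gamma})$. Apply Proposition \ref{prop:converse} with $\varepsilon=2^{-\gamma-1}$ to the first factor of $\mu^{*LN}*\mu^{*LN}*\omega$. By \eqref{eq:seminorm},
\[
r^\iid_{2LN}\leq Cr_N+\varepsilon\,r^\iid_{LN}.
\]
Thus $y_k:=2^{k\gamma}r^\iid_{2^kL}$ satisfies $y_{k+1}\leq C+y_k/2$ for large $k$, and is bounded. By monotonicity, $r_N^\iid=\cO(N^{-\gamma})$. Now \eqref{eq:reduction} completes the proof.\qed

\subsection{Proof of Lemma \ref{lem:iid}}\label{sec:iid}

\emph{Part (a).} All moments of $\omega$ vanish. Hence $\omega=k^{(m)}$ as distributions, for a bounded and rapidly decaying function $k$. Integration by parts gives
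\[
\Big|\int g(x/\sqrt N)\,(\mu^{*N}*\omega)(\mathrm dx)\Big|\leq N^{-m/2}\int|g^{(m)}(x/\sqrt N)|\,|k*\mu^{*N}|(x)\dd x .
\]
Clearly $\norm{k*\mu^{*N}}_1\leq C$. The classical Berry--Esseen theorem gives $\mu^{*N}([x,x+1])\leq CN^{-1/2}$ uniformly in $x$, so $\norm{k*\mu^{*N}}_\infty\leq CN^{-1/2}$. The last integral is therefore at most $C\min\{\norm{g^{(m)}}_\infty,\norm{g^{(m)}}_1\}$. Thus $r_N^\iid\leq CN^{-m/2}$, and \eqref{eq:reduction} applies.

\medskip
\emph{Part (b), sufficiency.} The function
\[
\fd(t):=\big(1-|\hat\mu(t)|^2\big)^{1/2}=\norm{\e^{\ii tB}p\,\e^{-\ii tB}-p}
\]
is continuous, even and subadditive. Under \eqref{eq:cond} it has no zero $t\neq0$, since all multiples of a zero are zeros. As $\mu$ has positive variance, it follows that $\fd(t)\geq c\min\{|t|,|t|^{-1/a}\}$ for all $t\neq0$.

Two points of $Z_\varepsilon:=\{t:\fd(t)\leq\varepsilon\}$ are therefore at distance at most $2\varepsilon/c$ or at least $l:=(c/2\varepsilon)^a$. So each interval $[jl,(j+1)l)$ meets $Z_\varepsilon$ in a set of diameter at most $2\varepsilon/c$. If $2\varepsilon/c<t_0$, the set with $j=0$ lies in $[0,t_0)$, because $0\in Z_\varepsilon$. Summing over $1\leq j\leq T/l$ gives, for $T\geq t_0$,
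\[
\int_{t_0}^T\mathbf 1_{Z_\varepsilon}(t)\,\frac{\mathrm dt}t\leq\frac Tl\cdot\frac{2\varepsilon}{c\,l}\leq CT\varepsilon^{2a+1}.
\]
The final bound is trivial if $2\varepsilon/c\geq t_0$. Since
\[
|\hat\mu(t)|^N\leq\e^{-N\fd(t)^2/2}=\int_0^\infty\mathbf 1_{Z_\varepsilon}(t)\,N\varepsilon\,\e^{-N\varepsilon^2/2}\dd\varepsilon,
\]
the choice $T=N^{a/2}$ yields
\begin{equation}\label{eq:high}
\int_{t_0}^{N^{a/2}}|\hat\mu(t)|^N\,\frac{\mathrm dt}t\leq CN^{a/2}N^{-(2a+1)/2}=CN^{-m/2}.
\end{equation}
The density $b_a^\iid$ is uniformly bounded and has integral one. Esseen's smoothing inequality \cite[Chapter V]{Petrov} thus gives
\[
\Delta_N^\iid(\cG)\leq C\int_0^{N^{m/2}}\big|\hat\mu(s/\sqrt N)^N-\hat b_a^\iid(s)\big|\frac{\mathrm ds}s+CN^{-m/2}.
\]
The range $s\leq t_0\sqrt N$ contributes $\cO(N^{-m/2})$ by Proposition \ref{prop:low}, since the difference vanishes at $s=0$. The rest is controlled by \eqref{eq:high} and the Gaussian decay of $\hat b_a^\iid$.

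\medskip
\emph{Part (b), necessity.} If \eqref{eq:cond} fails, there are $t_j\to\infty$ and $0<\varepsilon_j\to0$ with $1-|\hat\mu(t_j)|\leq\varepsilon_jt_j^{-2/a}$. Take $N:=\lfloor t_j^{2/a}/\varepsilon_j\rfloor$ and $s:=t_j\sqrt N$. Let $\rho$ be the law of the normalized sum minus $b_a^\iid\dd x$. Since $|\hat\mu(t_j)|^N\geq(1-1/N)^N\geq\frac14$, we have $|\hat\rho(s)|\geq\frac18$ for large $j$.

By Chebyshev's inequality, there is an $N$-independent $R$ such that the variation of $\rho$ outside $[-R,R]$ is at most $\frac1{16}$. Integration by parts on $[-R,R]$ then gives $\frac1{16}\leq(1+2Rs)\Delta_N^\iid(\cG)$. As $1\leq s\leq(2\varepsilon_j)^{a/2}N^{m/2}$, the sequence $N^{m/2}\Delta_N^\iid(\cG)$ is unbounded.

\medskip
\emph{Part (c).} If all $\mu^{*N}$ are singular, then $\Delta_N^\iid(\cG)\geq1$. Otherwise, write $\mu^{*n}=\mu_1+\mu_2$ with positive measures, where $\mu_1\neq0$ has a bounded density. By the Riemann--Lebesgue lemma, there is $\vartheta\in(0,1)$ with $\tv{\mu_2}\leq\vartheta$ and $|\hat\mu(t)|^n\leq\vartheta$ for $|t|\geq t_0/2$.

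The measure $F:=(\mu^{*nk}-\mu_2^{*k})*\omega$ satisfies $|\hat F|\leq Ck\vartheta^k|\hat\mu_1|$. So it has a density with $\norm F_2\leq Ck\vartheta^k$. Also $\int|x||F|\leq Ck$, because $0\leq\mu_2^{*k}\leq\mu^{*nk}$. Splitting the integral at $|x|=\vartheta^{-k}$ gives $\norm F_1\leq Ck\vartheta^{k/2}$. Thus $r_{nk}^\iid$ decays exponentially in $k$, and the claim follows from monotonicity and \eqref{eq:reduction}.\qed

\subsection{Proof of Theorem \ref{thm:main}}

The polynomials are those of Proposition \ref{prop:low}. Theorem \ref{thm:comp}(a) and Lemma \ref{lem:iid} give (a), (c), and (b) for $a\geq1$. For $a=0$, part (b) follows from (a), since the indicator of an interval is a pointwise limit of smooth functions with $\norm g_\infty\leq1$ and $\norm{g'}_1\leq2$. Part (d) follows from Theorem \ref{thm:comp}(b) with $\gamma=(a+1)/2$ and the necessity statements in Lemma \ref{lem:iid}.\qed

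\begin{remark}\label{rem:lattice}
Suppose that the spectrum of $B$ lies in $\Z$ and that $|\hat\mu(t)|<1$ for $0<|t|\leq\pi$, as for the number of particles in a region. By Proposition \ref{prop:split}, $\hat P_N(t)$ is exponentially small for $t_0\leq|t|\leq\pi$. Fourier inversion on $[-\pi,\pi]$ and Proposition \ref{prop:low} then give the local expansion
\[
\sup_{k\in\Z}\Big|\sqrt N\,P_N(\{k\})-b_a\Big(\frac{k-N\bE_{\Psi_N}[B_1]}{\sqrt N}\Big)\Big|\leq CN^{-\frac{a+1}2}.
\]
\end{remark}

\begin{remark}\label{rem:counter}
For excited states and general $B$, condition \eqref{eq:cond} need not be necessary. Take $v\equiv1$, and let $\Psi_N$ be the normalized symmetrization of $\varphi^{\otimes(N-1)}\otimes\xi$, where $\xi\perp\varphi$ is a normalized eigenfunction of $h$. Choose a unit vector $\psi\perp\varphi,\xi$. On $\operatorname{span}\{\varphi,\psi\}$, let $B$ be the projection onto $\varphi+\psi$. On the orthogonal complement, let $B$ be unitarily equivalent to multiplication by $x$ on $L^2(0,1)$, with $\xi$ corresponding to the constant function.

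Then $\mu$ is the symmetric Bernoulli law, so \eqref{eq:cond} fails. However, $P_N$ is the convolution of $\mu^{*(N-1)}$ with the uniform law on $[0,1]$. Its density $F$ is a step function with jumps $\cO(N^{-1})$ at the integers. Write $\omega=k''$ as in the proof of Lemma \ref{lem:iid}(a). The distribution function of $P_N*\omega$ is then $k*F'=\cO(N^{-1})$. By \eqref{eq:reduction}, the strong expansion \eqref{eq:strong} holds with $a=1$.
\end{remark}

\end{document}
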